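\documentclass[a4paper]{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{problem}[theorem]{PROBLEM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{DEFINITION}
\newtheorem{example}[theorem]{EXAMPLE}

\newcommand{\bo}{\Box}
\newcommand{\di}{\lozenge}
\newcommand{\bbo}{\blacksquare}
\newcommand{\bdi}{\blacklozenge}
\newcommand{\fn}{{\triangleright}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\All}{\mathsf{A}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{Countable canonicity and modal logics of finite private width}
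\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldblatt and Hodkinson proved that an $\omega$-canonical modal logic of finite achronal width is canonical in every power. We prove this for the wider class of logics of `finite private width', and show that for logics with a universal modality this is the exact condition under which the result survives the addition of a functional modality. We also settle two problems of Goldblatt and Hodkinson: the result holds for all extensions of Xu's transitive logics, and a canonical logic of finite achronal width need not be determined by an elementary class of frames.
\end{abstract}

\paragraph{Keywords.}
Canonical modal logic; canonicity in power; finite width; elementary class.

\noindent{\bf MSC2020 classification.}
Primary: 03B45. Secondary: 06E25.

\section{Introduction}

A normal modal logic has a canonical frame for each cardinal $\kappa$, built from maximal consistent sets of formulas in $\kappa$ atoms. The logic is \emph{$\kappa$-canonical} if it is valid in that frame, and \emph{totally canonical} if this is so for every $\kappa$. Fine \cite{Fine75} asked whether $\omega$-canonicity implies total canonicity. Following Goldblatt and Hodkinson \cite{GH}, we call a logic \emph{resolved} if the implication holds for it.

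Transitive subframe logics are resolved, by work of Fine \cite{Fine85}. So are transitive cofinal subframe logics, by Zakharyaschev \cite{Zak96}, and arbitrary subframe logics, by Wolter \cite{Wol97}. The result closest to ours is the main theorem of \cite{GH}, which imposes one condition on frames and then allows any further axioms. Call $R(x)=\{y:xRy\}$ the \emph{future} of $x$, and call a set of points \emph{achronal} if their futures are pairwise incomparable under inclusion. A logic has \emph{finite achronal width} if it contains, for some $n$ and all pairs $\bo,\bbo$ of its boxes, the axioms
\[
U_n:\qquad\bigvee_{i\leq n}\bo\Big(\bbo q_i\to\bigvee_{j\leq n,\,j\neq i}\bbo q_j\Big),
\]
which say that an achronal subset of a future has at most $n$ points. Every such logic is resolved \cite[theorem~7.7]{GH}. On the other hand, Nedeljkovi\'c \cite{Ned} has recently answered Fine's question by constructing a logic that is not resolved. So some hypothesis is needed, and the issue is how weak it can be.

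Given points $x_0,\ldots,x_{n-1}$, say that a successor of $x_i$ is \emph{private} if it is not a successor of any of the others. The points form an \emph{$n$-forest} if each has at least $n$ private successors. A logic has \emph{finite private width} if, for each string $s$ of diamonds and each accessibility relation, it bounds the size of the forests lying in the set of points reached from a given point along $s$. Our main result is that
\begin{quote}
\emph{every logic of finite private width is resolved} (theorem~\ref{thm:main}).
\end{quote}
Finite achronal width bounds the number of points that can have even one private successor each, so this includes the theorem of \cite{GH}. It also covers logics with the difference operator, logics with a universal modality together with any functions and linear orders, and extensions of $S4$ of unbounded width.

The hypothesis is the weakest of its kind, in two senses. First, consider all formulas shaped like $U_n$, that is, disjunctions $\bo\beta_0\vee\cdots\vee\bo\beta_k$ where each $\beta_i$ is a boolean combination of formulas $\di\pi$ with $\pi$ free of modalities. \emph{Any} such formula that is not a theorem of $S4.2$ bounds the size of forests (proposition~\ref{prop:shape}). Second, there is a converse. Let $L$ be an $\omega$-canonical logic with a universal modality, and let $L^\fn$ result from it by adding a diamond for an arbitrary partial function. Then \emph{all extensions of $L^\fn$ are resolved if and only if $L$ has finite private width} (theorem~\ref{thm:converse}).

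For transitive logics we prove more: private successors that lie in the same cluster need only be counted once. It follows that all extensions of Xu's logics $K4\mathsf{Wid}^*_n$ \cite{Xu21} are resolved, which answers \cite[problem~8.1]{GH}.

One might also hope to strengthen the conclusion. A logic determined by an elementary class of frames is totally canonical \cite{Fine75}. The converse fails in general \cite{GHV}, and \cite[problem~8.2]{GH} asks whether it holds for logics of finite achronal width. We show that it fails for a finitely axiomatised logic containing $U_1$ (theorem~\ref{thm:nonelem}).

The outline of our main proof comes from \cite{GH}. One embeds the canonical frame of a countable subalgebra into that of a given algebra, by a map going back to Surendonk \cite{Sur96}, and shows that the image contains enough witnesses for diamonds. The new part is the way the witnesses are found. A finite extremal argument shows that a set without large forests has a relatively open piece on which witnesses are easy to describe. We exhaust the set by such pieces, as is customary in the theory of fragmentable spaces \cite{Rib87}, and use an elementary submodel of set theory (see \cite{Dow88}) to control which pieces the image can meet.

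\subsection{Layout of paper}

Notation is fixed in \S\ref{sec:defs}, and \S\ref{sec:strategy} reduces the problem to one of finding witnesses. Logics of finite private width are introduced and compared with other logics in \S\ref{sec:private}, and they are shown to be resolved in \S\ref{sec:canon}. The converse is in \S\ref{sec:converse}. Elementary classes are the subject of \S\ref{sec:elem}, which depends only on \S\ref{sec:defs}.

\section{Basic definitions}\label{sec:defs}

We work in ZFC. The facts about modal logic that we use without proof can be found in \cite{BRV}.

\subsection{Logics and frames}

Let $\M$ be a nonempty set of unary diamonds. It is taken to be countable except in \S\ref{ss:remarks}. A \emph{logic} is a normal modal logic in this language, and extensions of logics are always normal. A \emph{frame} has a binary relation $R_\di$ for each $\di\in\M$. For a finite string $s$ of diamonds, $R_s$ is the composite of the corresponding relations, $\di_s$ is the string regarded as a modal operator, and $\bo_s$ is its dual. When $s$ is empty, $R_s$ is equality. The inner subframe of $\F$ generated by $w$ is $\F(w)=\bigcup_sR_s(w)$.

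\subsection{Algebras and canonicity}

For a logic $L$, let $V_L$ be the variety of boolean algebras with operators (BAOs) validating $L$. A formula is in $L$ iff it is valid in $V_L$. We write $\F^+$ for the BAO of all subsets of a frame $\F$, and $\B_+$ for the \emph{canonical frame} of a BAO $\B$. The points of $\B_+$ are the ultrafilters of $\B$, and for every string $s$,
\begin{equation}\label{e:Rs}
xR_sy\iff\di_sb\in x\mbox{ for all }b\in y.
\end{equation}
We give $\B_+$ the Stone topology. It is compact and Hausdorff, with a base consisting of its clopen sets $[b]=\{x:b\in x\}$, for $b\in\B$. By \eqref{e:Rs}, the relations $R_s$ and the sets $R_s(x)$ are closed. Also,
\begin{equation}\label{e:exist}
[\di b]=\{x:R_\di(x)\cap[b]\neq\emptyset\}.
\end{equation}
So $\B$ validates a formula iff the formula is true throughout $\B_+$ under every \emph{clopen valuation}, meaning one that assigns a clopen set to each atom.

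In these terms, $L$ is totally canonical iff $\B_+$ validates $L$ for all $\B\in V_L$, and $\omega$-canonical iff this holds for all countable $\B\in V_L$ (see \cite[\S2]{GH}). If $\B$ validates a Sahlqvist formula, then so does $\B_+$.

\subsection{Twins}

\begin{definition}
A \emph{twin relation} on a frame is an equivalence relation $\sim$ such that $x\sim x'$, $y\sim y'$ and $xR_\di y$ imply $x'R_\di y'$, for every $\di\in\M$. Two sets are \emph{apart} if no point of one is equivalent to a point of the other.
\end{definition}

Equality is always a twin relation, and it is the only one needed for logics of finite private width. In a transitive monomodal frame, so is the \emph{cluster relation}: $x\sim y$ iff $x=y$ or $xRyRx$. On a canonical frame, both are closed relations. Observe that if $\sim$ is closed, then inequivalent points have clopen neighbourhoods that are apart.

\section{Strategy for canonicity}\label{sec:strategy}

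In this section we fix a BAO $\B$, a closed twin relation $\sim$ on $X=\B_+$, a point $w\in X$, and an arbitrary valuation into $X$. We write $\|\psi\|$ for the set of points at which $\psi$ is true. The aim is to satisfy each formula true at $w$ in the canonical frame of a countable subalgebra of $\B$.

\subsection{The submodel $N$ and the algebra $\A$}\label{ss:N}

Take a regular cardinal $\theta$ so large that all objects below lie in $H(\theta)$, the set of sets of hereditary cardinality less than $\theta$. Let $N$ be a countable elementary submodel of $(H(\theta),\in)$ whose elements include $\B$ and each of its operations, $\sim$, $w$, and all the sets $R_\di$, $R_s(w)$ and $\|\psi\|$. Thus, if some object in $H(\theta)$ has a property expressed with parameters from $N$, then some object in $N$ has it. In particular, the entries of a finite sequence in $N$ lie in $N$, and
\[
\A=\B\cap N
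\]
is a countable subalgebra of $\B$.

\subsection{A copy of $\A_+$ inside $\B_+$}

We use the embedding of \cite[\S3]{GH}, applied to a richer structure so as to obtain (Z2).

\begin{proposition}\label{prop:Z}
There is a subframe $Z$ of $X$ with the following properties.
\begin{enumerate}
\item[\rm(Z1)] The map $z\mapsto z\cap\A$ is an isomorphism from $Z$ onto $\A_+$.
\item[\rm(Z2)] If $(O_i:i\in I)\in N$ is a family of open subsets of $X$, and $z\in Z\cap\bigcup_{i\in I}O_i$, then $z\in O_i$ for some $i\in I\cap N$.
\item[\rm(Z3)] $X\cap N\subseteq Z$.
\item[\rm(Z4)] If $a\in\A$ and $z\in Z\cap[\di a]$, then $R_\di(z)\cap[a]\cap Z\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Expand $\B$ to a structure $\mathfrak B$ with a unary predicate for each subset of $\B$ that belongs to $N$. Let $\mathfrak A$ be the substructure with domain $\A$. A formula mentions only finitely many symbols, whose interpretations are in $N$, so the Tarski--Vaught criterion gives $\mathfrak A\preceq\mathfrak B$. Frayne's theorem \cite[4.3.13]{CK} says that each of two elementarily equivalent structures embeds elementarily into an ultrapower of the other. So there is an elementary embedding $\sigma:\mathfrak B\to\mathfrak A^T/D$, for some ultrafilter $D$ on a set $T$. Let $(b^t:t\in T)$ represent $\sigma(b)$, and put
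\[
f(\mu)=\big\{b\in\B:\{t:b^t\in\mu\}\in D\big\}\qquad(\mu\in\A_+).
\]
Since $\sigma$ is a homomorphism, $f(\mu)$ is an ultrafilter of $\B$. Let $Z$ be the range of $f$.

(Z1) If $a\in\A$, then $\{a\}$ is one of the predicates, so $a^t=a$ for almost all $t$. Hence $f(\mu)\cap\A=\mu$. It follows that $f$ is injective and that $f(\mu)R_\di f(\nu)$ implies $\mu R_\di\nu$. Conversely, let $\mu R_\di\nu$ and $b\in f(\nu)$. For almost all $t$ we have $b^t\in\nu$, and so $(\di b)^t=\di(b^t)\in\mu$. Thus $\di b\in f(\mu)$.

(Z2) The set $J=\{b\in\B:[b]\subseteq O_i\mbox{ for some }i\in I\}$ is in $N$, so it is one of the predicates. Let $z=f(\mu)$. By hypothesis there is $b\in J\cap z$. Then $b^t\in J\cap\mu$ for almost all $t$. Take $a=b^t$ for one such $t$. We have $z\in[a]$, and as $a\in J\cap N$, there is $i\in I\cap N$ with $[a]\subseteq O_i$.

(Z3) Let $x\in X\cap N$ and $z=f(x\cap\A)$. If $z\neq x$, then (Z2) applied to $([b]:b\in\B\setminus x)$ gives an element of $\A$ in $z\setminus x$. This contradicts $z\cap\A=x\cap\A$.

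(Z4) Apply \eqref{e:exist} in $\A_+$, and use (Z1).
\end{proof}

\subsection{Represented points}

\begin{definition}
A point $y\in X$ is \emph{represented} if $y\in Z$ or the $\sim$-class of $y$ contains infinitely many points of $Z$.
\end{definition}

When $\sim$ is equality, this just says that $y\in Z$.

\begin{lemma}\label{lem:rep}
Let $z\in Z$ and $\di\in\M$, and let $O\in N$ be an open subset of $X$. If $R_\di(z)\cap O$ meets only finitely many $\sim$-classes, then all its points are represented.
\end{lemma}

\begin{proof}
Let $T_j$ ($j<m$) be the nonempty intersections of $R_\di(z)\cap O$ with $\sim$-classes. Fix an integer $k\geq1$ and put $k_j=\min(k,|T_j|)$. Let $I$ be the set of arrays $(c_{jl}:j<m,\ l<k_j)$ of pairwise disjoint elements of $\B$ such that $[c_{jl}]\subseteq O$, and $[c_{jl}]$ is apart from $[c_{j'l'}]$ whenever $j\neq j'$. Then $I\in N$. By choosing $k_j$ distinct points in each $T_j$ and taking small clopen neighbourhoods of them, we find an array in $I$ with $z\in\bigcap_{j,l}[\di c_{jl}]$. By (Z2) there is such an array in $N$, and its entries lie in $\A$. By (Z4) there are points $y_{jl}\in R_\di(z)\cap[c_{jl}]\cap Z$.

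These points are distinct and lie in $R_\di(z)\cap O$. The $m$ sets $\{y_{jl}:l<k_j\}$ are nonempty and pairwise apart, and only $m$ classes are available to them. So each lies in a single $T_{\tau(j)}$, where $\tau$ is a permutation of the indices. Therefore
\[
\sum_{j<m}\min(k,|T_j\cap Z|)\;\geq\;\sum_{j<m}\min(k,|T_j|).
\]
No term on the left exceeds the corresponding term on the right, so corresponding terms are equal. As $k$ was arbitrary, each $T_j$ either is contained in $Z$ or has infinite intersection with $Z$.
\end{proof}

\subsection{Reduction to witnesses}

\begin{proposition}\label{prop:truth}
Suppose that for every formula $\di\psi$ and every $z\in Z\cap X(w)\cap\|\di\psi\|$, the set $R_\di(z)\cap\|\psi\|$ contains a represented point. Then every formula true at $w$ is satisfiable in $\A_+$.
\end{proposition}

\begin{proof}
Let $\varphi$ be true at $w$, and note that $w\in Z$ by (Z3). The \emph{type} of a point of $X$ is the set of subformulas of $\varphi$ true at it. There are finitely many types. So we can choose a map $h:Z\to X$, with $h(w)=w$ and $h(z)\sim z$ for all $z$, such that for each $\sim$-class $Q$:
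\begin{itemize}
\item if $Q\cap Z$ is finite, then $h$ is the identity on it;
\item if $Q\cap Z$ is infinite, then every type that occurs in $Q$ occurs in $h[Q\cap Z]$.
\end{itemize}
Thus, for each represented $y$ there is $z'\in Z$ such that $z'\sim y$ and $h(z')$ has the same type as $y$.

Make an atom $q$ true at $z\in Z$ iff $h(z)\in\|q\|$. We claim that a subformula $\psi$ of $\varphi$ is true at a point $z\in Z\cap X(w)$ in this model on $Z$ iff $h(z)\in\|\psi\|$. The proof is by induction, and only the case $\di\psi$ needs comment. If $\di\psi$ is true at $z$ in $Z$, then $\psi$ is true at some $z'\in Z\cap R_\di(z)$. Since $z'\in X(w)$, we get $h(z')\in\|\psi\|$, and $h(z)R_\di h(z')$ because $\sim$ is a twin relation. Conversely, let $h(z)\in\|\di\psi\|$. Twins have the same futures, so $z\in\|\di\psi\|$. Take a represented $y\in R_\di(z)\cap\|\psi\|$, and $z'\in Z$ for it as above. Then $zR_\di z'$ and $h(z')\in\|\psi\|$, so inductively $\psi$ is true at $z'$ in $Z$.

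By the claim, $\varphi$ is true at $w$ in $Z$. By (Z1), it is satisfiable in $\A_+$.
\end{proof}

\section{Logics of finite private width}\label{sec:private}

\subsection{Private successors and forests}

The word `private' is taken from the private neighbours of graph theory.

\begin{definition}
Let $\di\in\M$, let $\lambda\geq1$ be a cardinal, and let $(x_i:i<\lambda)$ be a sequence of points of a frame. The \emph{private successors} of $x_i$ in this sequence are the members of
\[
R_\di(x_i)\setminus\bigcup_{k\neq i}R_\di(x_k).
\]
The sequence is a \emph{$\lambda$-forest for $\di$} if each $x_i$ has at least $\lambda$ private successors. It is a $\lambda$-forest \emph{modulo} an equivalence relation if the private successors of each $x_i$ meet at least $\lambda$ equivalence classes. A set \emph{contains} the forest if it contains all the $x_i$; their successors may lie anywhere.
\end{definition}

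The points of a forest are distinct, and any nonempty initial segment of a finite forest is a forest.

\subsection{The axioms $P_n$}

\begin{definition}\label{def:P}
For $1\leq n<\omega$, a string $s$, and $\di\in\M$, let $P_n(s,\di)$ be
\[
\bigvee_{i<n}\bo_s\Big(\bigwedge_{j<n}\di\big(q_{ij}\wedge\bigwedge_{j<l<n}\neg q_{il}\big)\;\to\bigvee_{k,j<n,\;k\neq i}\di q_{kj}\Big),
\]
where the $q_{ij}$ are distinct atoms. A logic has \emph{finite private width} if for each $s$ and $\di$ it contains $P_n(s,\di)$ for some $n$, which may depend on $s$ and $\di$.

When $\M=\{\di\}$, let $P_n^c$ be obtained from $P_n(\di,\di)$ by replacing each $\neg q_{il}$ by $\neg q_{il}\wedge\neg\di q_{il}$.
\end{definition}

\begin{lemma}\label{lem:corr}
\begin{enumerate}[\rm(1)]
\item If $P_n(s,\di)$ is false at a point $w$ of a Kripke model, then $R_s(w)$ contains an $n$-forest for $\di$.
\item If $w\in\B_+$ and $R_s(w)$ contains an $n$-forest for $\di$, then $\B$ does not validate $P_n(s,\di)$.
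\end{enumerate}
For transitive monomodal frames, the same statements hold for $P_n^c$ and $n$-forests modulo clusters in $R(w)$.
\end{lemma}

\begin{proof}
Write $R$ for $R_\di$. For (1), take $x_i\in R_s(w)$ falsifying the $i$th implication, and $y_{ij}\in R(x_i)$ witnessing the $j$th conjunct of its antecedent. For $k\neq i$, the formula $\di q_{ij}$ is false at $x_k$, so $y_{ij}$ is private. For $j<l$, the atom $q_{il}$ is true at $y_{il}$ and false at $y_{ij}$, so these points differ. In the case of $P_n^c$ we also have $\neg(y_{ij}Ry_{il})$, so they lie in different clusters.

For (2), let $(x_i:i<n)$ be the forest, and choose distinct private successors $y_{ij}$ ($j<n$) of $x_i$. In the case of $P_n^c$, choose them in distinct clusters, and number them so that $\neg(y_{ij}Ry_{il})$ for $j<l$. This is possible because $R$ induces a partial order on clusters. Assign to $q_{il}$ a clopen neighbourhood of $y_{il}$ that avoids the closed sets $R(x_k)$ for $k\neq i$ and $\{y_{ij}\}$ for $j<l$, and in the case of $P_n^c$ also $R(y_{ij})$ for $j<l$. Then $x_i$ falsifies the $i$th implication.
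\end{proof}

\subsection{Alternative formulations}

A \emph{one-step $\di$-formula} is a boolean combination of formulas $\di\pi$ in which $\pi$ has no modal operators. Recall that $S4.2$ is the logic of the reflexive transitive frames in which any finitely many successors of a point have a common successor.

\begin{proposition}\label{prop:shape}
For a logic $L$, a string $s$, and $\di\in\M$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item There is $n$ such that for all $\B\in V_L$ and $w\in\B_+$, the set $R_s(w)$ contains no $n$-forest for $\di$.
\item $L$ contains $P_n(s,\di)$ for some $n$.
\item $L$ contains $\bo_s\beta_0\vee\cdots\vee\bo_s\beta_k$, for some one-step $\di$-formulas $\beta_i$ with $\bo\beta_0\vee\cdots\vee\bo\beta_k\notin S4.2$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)\Leftrightarrow(2)$ follows from lemma~\ref{lem:corr}. For $(2)\Rightarrow(3)$, we need $P_n(\di,\di)\notin S4.2$. Take the preorder with a least point, a greatest point, and $n$ pairwise incomparable $n$-point clusters in between. It validates $S4.2$, and the future of the least point contains an $n$-forest. Being finite, it is isomorphic to the canonical frame of its algebra of subsets, so lemma~\ref{lem:corr}(2) applies.

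For $(3)\Rightarrow(1)$, let $r$ atoms occur in the $\beta_i$, and call a truth assignment to them a \emph{colour}. The truth value of $\beta_i$ at a point depends only on the set of colours of its successors. An $S4.2$-model refuting $\bigvee_i\bo\beta_i$ provides sets of colours $\Gamma_0,\ldots,\Gamma_k$, with a common member $\gamma$, such that $\Gamma_i$ makes $\beta_i$ false. Put $n=\max(k+1,2^r)$, and suppose that $(x_i:i<n)$ is an $n$-forest in $R_s(w)\subseteq\B_+$. Choose $n$ private successors of each $x_i$, and pairwise disjoint clopen neighbourhoods of these $n^2$ points, so that those belonging to $x_i$ avoid $R_\di(x_j)$ for all $j\neq i$. For $i\leq k$, give each neighbourhood belonging to $x_i$ a colour from $\Gamma_i$, using them all. Give every other point the colour $\gamma$. Under this clopen valuation, the set of colours of $R_\di(x_i)$ is $\Gamma_i$ for each $i\leq k$. So $\bigvee_i\bo_s\beta_i$ is false at $w$, and $\B\notin V_L$.
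\end{proof}

\subsection{Comparison with finite achronal width}

The axioms $U_n$ are equivalent to Sahlqvist formulas. They are valid in a frame iff, for all $\di,\bdi\in\M$, no set $R_\di(x)$ contains more than $n$ points with pairwise incomparable $R_\bdi$-futures \cite[\S5.3]{GH}.

\begin{proposition}\label{prop:ach}
Every logic of finite achronal width has finite private width.
\end{proposition}

\begin{proof}
Let $\B$ validate the axioms $U_n$, so that $\B_+$ does too. Call a finite set $Y\subseteq\B_+$ \emph{$\bdi$-irredundant} if each of its points has an $R_\bdi$-successor that none of the others has. The futures of these points are then pairwise incomparable. By proposition~\ref{prop:shape}, it is enough to show that for every $\bdi$, a $\bdi$-irredundant subset of $R_s(w)$ has at most $n^{|s|}$ points.

This is clear if $s$ is empty. Assume it for $s$, and let $Y\subseteq R_{s\di}(w)$ be $\bdi$-irredundant. Take a minimal finite $S\subseteq R_s(w)$ with $Y\subseteq\bigcup_{x\in S}R_\di(x)$. By minimality $S$ is $\di$-irredundant, so $|S|\leq n^{|s|}$. Each $Y\cap R_\di(x)$ has at most $n$ points, by $U_n$. Hence $|Y|\leq n^{|s|+1}$.
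\end{proof}

\begin{example}\label{eg:new}
Suppose that each future $R_\di(x)$ in a frame differs in at most $d$ points from a set $S(x)$, and that among any $m+1$ points there are two whose sets $S(x)$ are comparable. If $S(x_i)\subseteq S(x_k)$ and $i\neq k$, then $x_i$ has at most $2d$ private successors. So the frame has no $n$-forest for $\di$ with $n>\max(m,2d)$. With $m=d=1$, this covers the universal relation, inequality, partial functions, and linear orders and their converses. Any class of frames made from such relations therefore determines a logic of finite private width.

Such logics need not have finite achronal width. Inequality on an infinite set validates no $U_n$, and neither does the universal relation together with a function of infinite range. A transitive example, again with $m=d=1$, is the partial order consisting of a root below infinitely many maximal points.
\end{example}

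\subsection{Comparison with Xu's logics}

The \emph{proper future} of a point $y$ in a transitive frame is $\{z:yRz\mbox{ and not }zRy\}$. The frames for Xu's logic $K4\mathsf{Wid}_n^*$ ($n\geq1$) are the transitive frames in which every $R$-antichain of more than $n$ points in a set $R(x)$ has two distinct points with the same proper future. This logic is Kripke complete \cite{Xu21}.

\begin{proposition}\label{prop:xu}
$P^c_{n+1}\in K4\mathsf{Wid}_n^*$.
\end{proposition}

\begin{proof}
Otherwise, by completeness and lemma~\ref{lem:corr}, some $R(x)$ in a frame for the logic contains an $(n+1)$-forest $(x_i:i\leq n)$ modulo clusters. It is an antichain, because $x_iRx_k$ implies $R(x_k)\subseteq R(x_i)$. So $x_i$ and $x_k$ have the same proper future for some $i\neq k$. But then all private successors of $x_i$ lie in the cluster of $x_i$, whereas they must meet at least two clusters.
\end{proof}

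\section{Canonicity for logics of finite private width}\label{sec:canon}

We return to the setting of \S\ref{sec:strategy}. In \S\S\ref{ss:tame}--\ref{ss:wit} we fix $\di\in\M$ and write $R$ for $R_\di$. Forests are for $\di$ and modulo $\sim$, and $1\leq n<\omega$.

\subsection{Tame sets}\label{ss:tame}

\begin{definition}\label{def:tame}
Let $P\subseteq X$. A set $U\subseteq X$ is \emph{$P$-tame} if at least one of the following holds.
\begin{enumerate}[(a)]
\item Some point of $P$ is a successor of every point of $U$.
\item There is an open set $O\supseteq P$ such that $R(x)\cap O$ meets only finitely many $\sim$-classes, for each $x\in U$.
\end{enumerate}
\end{definition}

The next lemma is the only place where the absence of forests is used. The sets $P$ and $K$ in it are arbitrary.

\begin{lemma}\label{lem:key}
Let $P,K\subseteq X$, where $K$ is nonempty and contains no $n$-forest. Then there is $b\in\B$ such that $K\cap[b]$ is nonempty and $P$-tame.
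\end{lemma}

\begin{proof}
For $\bar x=(x_i:i<n)\in K^n$, let $\nu_i(\bar x)$ be the minimum of $n$ and the number of $\sim$-classes met by the private successors of $x_i$ in $\bar x$. Choose $\bar x$ to maximise $\sum_{i<n}\nu_i(\bar x)$, and put $m_i=\nu_i(\bar x)$.

For each $i$, take $m_i$ pairwise inequivalent private successors of $x_i$. Choose clopen neighbourhoods $[c_{ij}]$ ($j<m_i$) of them that are pairwise apart and avoid the closed sets $R(x_k)$, for $k\neq i$. Let
\[
b_i=\prod_{j<m_i}\di c_{ij}\;\cdot\prod_{k\neq i,\;j<m_k}-\di c_{kj},\qquad U_i=K\cap[b_i].
\]
By \eqref{e:exist}, $x_i\in U_i$. Consider any $\bar u\in U_0\times\cdots\times U_{n-1}$. The point $u_i$ has a successor in each $[c_{ij}]$, and every such successor is private in $\bar u$. So $\nu_i(\bar u)\geq m_i$ for all $i$. By the choice of $\bar x$,
\begin{equation}\label{e:const}
\nu_i(\bar u)=m_i\quad\mbox{for all }i<n\mbox{ and }\bar u\in U_0\times\cdots\times U_{n-1}.
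\end{equation}

As $\bar x$ is not an $n$-forest, we can fix $i$ with $m_i<n$. For $k\neq i$, let $C_k=\bigcap_{u\in U_k}R(u)$, a closed set. If $P$ meets some $C_k$, then $U_k$ satisfies (a), and we take $b=b_k$. Otherwise $P$ is contained in the open set
\[
O=X\setminus\bigcup_{k\neq i}C_k,
\]
and we show that $U_i$ satisfies (b). Let $u_i\in U_i$, and pick $y_j\in R(u_i)\cap[c_{ij}]$ for each $j<m_i$. Given any $y\in R(u_i)\cap O$, we can choose $u_k\in U_k$ with $y\notin R(u_k)$, for each $k\neq i$. Then $y$ and all the $y_j$ are private successors of $u_i$ in $\bar u$, and the $y_j$ are pairwise inequivalent. Since $m_i<n$, \eqref{e:const} forces $y\sim y_j$ for some $j$. Hence $R(u_i)\cap O$ meets at most $m_i$ classes, and we take $b=b_i$.
\end{proof}

\subsection{Finding witnesses}\label{ss:wit}

\begin{proposition}\label{prop:wit}
Let $P,K\in N$ be subsets of $X$, and suppose that $K$ contains no $n$-forest. If $z\in Z\cap K$ and $R(z)\cap P\neq\emptyset$, then $R(z)\cap P$ contains a represented point.
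\end{proposition}

\begin{proof}
There is a sequence $(b_\alpha:\alpha<\gamma)$ in $\B$, indexed by an ordinal, such that the sets $[b_\alpha]$ cover $K$ and each
\[
K_\alpha=(K\cap[b_\alpha])\setminus\bigcup_{\xi<\alpha}[b_\xi]
\]
is nonempty and $P$-tame. To obtain $b_\alpha$, apply lemma~\ref{lem:key} to the part of $K$ not yet covered. The process stops because the $b_\alpha$ are distinct. As $P,K\in N$, we can take the sequence to be in $N$.

By (Z2), there is $\alpha\in\gamma\cap N$ with $z\in[b_\alpha]$. Take the least such $\alpha$. The family $([b_\xi]:\xi<\alpha)$ is in $N$, so by (Z2) again and the minimality of $\alpha$, it does not cover $z$. Thus $z\in K_\alpha$, and $K_\alpha\in N$.

If $K_\alpha$ satisfies definition~\ref{def:tame}(a), then some $y\in P\cap N$ is a successor of every point of $K_\alpha$. So $y\in R(z)\cap P$, and $y\in Z$ by (Z3). If $K_\alpha$ satisfies (b), then it does so with an open set $O\in N$. By lemma~\ref{lem:rep}, every point of $R(z)\cap O$ is represented, and this set includes $R(z)\cap P$.
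\end{proof}

\subsection{Canonicity}

\begin{theorem}\label{thm:LS}
Let $\B$ be a BAO, $\sim$ a closed twin relation on $\B_+$, and $w\in\B_+$. Suppose that for each $s$ and $\di$ there is a finite $n$ such that $R_s(w)$ contains no $n$-forest for $\di$ modulo $\sim$. Then every formula satisfiable at $w$ in $\B_+$ is satisfiable in $\A_+$ for some countable subalgebra $\A$ of $\B$.
\end{theorem}

\begin{proof}
Fix a valuation making the formula true at $w$, and construct $N$, $\A$ and $Z$ as in \S\ref{sec:strategy}. Proposition~\ref{prop:wit}, with $K=R_s(w)$ and $P=\|\psi\|$, supplies the hypothesis of proposition~\ref{prop:truth}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a logic of finite private width, or a monomodal extension of $K4$ containing some $P_n^c$. Then the canonical frames of $L$ in all infinite powers validate the same formulas. In particular, $L$ is resolved.
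\end{theorem}

\begin{proof}
By lemma~\ref{lem:corr}(2), theorem~\ref{thm:LS} applies to every $\B\in V_L$ and $w\in\B_+$. In the first case $\sim$ is equality. In the second it is the cluster relation: here $R_s(w)\subseteq R(w)$ for nonempty $s$, and $\{w\}$ contains no $2$-forest.

Let $\kappa$ be infinite and let $\F_\kappa$ be the canonical frame of the free algebra of $V_L$ on $\kappa$ generators. This is the canonical frame of $L$ in power $\kappa$. Every countable $\A\in V_L$ is a homomorphic image of that algebra, so $\A_+$ is isomorphic to an inner subframe of $\F_\kappa$. Together with theorem~\ref{thm:LS}, this shows that a formula is satisfiable in $\F_\kappa$ iff it is satisfiable in $\A_+$ for some countable $\A\in V_L$. The latter condition does not involve $\kappa$.
\end{proof}

By proposition~\ref{prop:ach} and example~\ref{eg:new}, this strictly extends \cite[theorem~7.7]{GH}.

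\begin{corollary}\label{cor:trans}
The following monomodal logics are resolved:
\begin{enumerate}[\rm(1)]
\item all extensions of $K4\mathsf{Wid}_n^*$, for each $n\geq1$;
\item all extensions of $K4$ containing a formula $\bo\beta_0\vee\cdots\vee\bo\beta_k\notin S4.2$ in which the $\beta_i$ are one-step formulas.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use proposition~\ref{prop:xu}. The logics in (2) have finite private width, by proposition~\ref{prop:shape} and transitivity.
\end{proof}

\subsection{Uncountable languages}\label{ss:remarks}

Countability of $\M$ was used only to make $N$ countable. For uncountable $\M$, take $N$ of cardinality $|\M|$ in \S\ref{ss:N}. The same proofs then show that an $|\M|$-canonical logic of finite private width is totally canonical.

\section{A converse}\label{sec:converse}

We now show that once large forests are available, one partial function is enough to simulate an arbitrary relation, and with it the following example.

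\begin{theorem}[Nedeljkovi\'c {\cite[theorem~1.1]{Ned}}]\label{thm:ned}
There is a monomodal logic $L_0$ that is $\omega$-canonical but not $2^{\aleph_0}$-canonical.
\end{theorem}

Throughout this section, $\fn$ is a diamond not in $\M$.

\subsection{Simulation}

\begin{lemma}\label{lem:sim}
Let $L$ be a totally canonical $(\M\cup\{\fn\})$-logic, and let $\di\in\M$. Suppose that for every infinite cardinal $\lambda$ there is an $\M$-frame that contains a $\lambda$-forest for $\di$, and that validates $L$ whenever $R_\fn$ is interpreted in it as a partial function. Then some extension of $L$ is not resolved.
\end{lemma}

\begin{proof}
Let $c$ be the formula $\fn\neg\fn\top$; we also write $c$ for its value in an algebra. For a monomodal formula $\psi$, define $\psi^\flat$ by leaving atoms and boolean connectives alone, and putting $(\di\chi)^\flat=\di\fn(c\wedge\chi^\flat)$. Let $L'$ be the least extension of $L$ containing $c\to\psi^\flat$ for all $\psi\in L_0$.

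For an $(\M\cup\{\fn\})$-frame $\cH$, let $\cH^\flat$ be the (possibly empty) monomodal frame consisting of the points where $c$ is true, with the restriction of $R_{\di\fn}$. For an algebra $\B$, let $\B^\flat$ be the boolean algebra of elements below $c$, with the operator $b\mapsto c\cdot\di\fn b$. Induction on $\psi$ shows that $\cH$ validates $c\to\psi^\flat$ iff $\cH^\flat$ validates $\psi$, and likewise for algebras. The ultrafilters of $\B^\flat$ correspond to the ultrafilters of $\B$ that contain $c$, so by \eqref{e:Rs} and monotonicity,
\begin{equation}\label{e:flat}
(\B^\flat)_+\cong(\B_+)^\flat.
\end{equation}

Let $\B\in V_{L'}$ be countable. Then $\B_+$ validates $L$. Also $\B^\flat$ is a countable member of $V_{L_0}$, so $(\B_+)^\flat$ validates $L_0$, by \eqref{e:flat}. Hence $L'$ is $\omega$-canonical.

Let $\G=(C,S)$ be the canonical frame of $L_0$ in power $\omega$. Its logic is $L_0$, so $\G^+$ generates $V_{L_0}$. Take a frame $\F$ as in the hypothesis, for an infinite $\lambda>|C|$. Identify $C$ with a set of points of the forest, and let $t$ be a point of $\F$ outside $C$. For each $x\in C$, choose a set $Y_x$ of private successors of $x$, disjoint from $C\cup\{t\}$, and a bijection from $Y_x$ onto $S(x)$. The $Y_x$ are pairwise disjoint. So these bijections, together with the constant map $C\to\{t\}$, make up a partial function. Let $\cH$ be $\F$ with this function as $R_\fn$. The function is undefined at $t$, so $c$ is true exactly on $C$. A point $x\in C$ has no $R_\di$-successor in $Y_{x'}$ for $x'\neq x$, so $\cH^\flat=\G$. Thus $\cH$ validates $L'$.

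Suppose that $L'$ is totally canonical. For each set $I$, the algebra $\B=(\cH^+)^I$ is in $V_{L'}$, and $\B^\flat\cong(\G^+)^I$. By \eqref{e:flat}, the canonical frame of $(\G^+)^I$ validates $L_0$. Every algebra in $V_{L_0}$ is a homomorphic image of a subalgebra of some $(\G^+)^I$. Its canonical frame is then isomorphic to an inner subframe of a bounded morphic image of $((\G^+)^I)_+$, and so validates $L_0$. This contradicts theorem~\ref{thm:ned}.
\end{proof}

\subsection{Logics with a universal modality}

A diamond $\E\in\M$ is a \emph{universal modality} of $L$ if $L$ contains the $S5$ axioms for $\E$, and $\di p\to\E p$ for every $\di\in\M$. In that case, let $L^\fn$ be the least $(\M\cup\{\fn\})$-logic containing $L$ and the Sahlqvist axioms
\[
\fn p\to\neg\fn\neg p,\qquad\fn p\to\E p.
\]
They say that $R_\fn$ is a partial function contained in $R_\E$.

\begin{theorem}\label{thm:converse}
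Let $L$ be an $\omega$-canonical logic with a universal modality. Then every extension of $L^\fn$ is resolved iff $L$ has finite private width.
\end{theorem}

\begin{proof}
Suppose that $L$ has finite private width. In the canonical frame of an algebra for $L^\fn$, every $R_s(w)$ is contained in $R_\E(w)$, and there is no $2$-forest for $\fn$. By proposition~\ref{prop:shape}, $L^\fn$ has finite private width. So do all its extensions, and theorem~\ref{thm:main} applies.

Suppose that $L$ does not have finite private width. If $L$ is not totally canonical, then adding $\neg\fn\top$ to $L^\fn$ gives a logic that is not resolved, since its algebras are those of $V_L$ with a zero operator added. So assume that $L$, and hence $L^\fn$, is totally canonical. By proposition~\ref{prop:shape}, there is $\di\in\M$ such that for every finite $n$, some set $R_\E(w)$ in the canonical frame of some algebra in $V_L$ contains an $n$-forest for $\di$.

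Let $\lambda$ be infinite. Take new constants $a,a_i,c_{ij}$ ($i,j<\lambda$), and add to the equations defining $V_L$ the sentences
\[
0\neq a\leq\E a_i,\qquad a_i\leq\di c_{ij},\qquad a_k\cdot\di c_{ij}=0\quad(k\neq i),\qquad c_{ij}\cdot c_{il}=0\quad(j\neq l).
\]
Any finitely many of these can be satisfied using a large finite forest $(x_i)$ in a set $R_\E(w)$. For the $c_{ij}$, take disjoint clopen neighbourhoods of private successors of $x_i$ that avoid the futures of the other $x_k$. Let $a_i$ be the meet of the $\di c_{ij}$ and the $-\di c_{kj}$ ($k\neq i$), and let $a$ be the meet of the $\E a_i$. Then $a_i\in x_i$ and $a\in w$.

By compactness, the sentences all hold in some $\B\in V_L$. Take $w\in[a]$ and $x_i\in R_\E(w)\cap[a_i]$. Then $(x_i:i<\lambda)$ is a $\lambda$-forest in the inner subframe $R_\E(w)$ of $\B_+$. This frame validates $L$, and $R_\E$ is universal on it, so it validates $L^\fn$ with any partial function. Now apply lemma~\ref{lem:sim} to $L^\fn$.
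\end{proof}

The extra diamond cannot be left out. For instance, $S5$ with a separate universal modality does not have finite private width. Yet all its extensions are resolved, by theorem~\ref{thm:LS} with the $S5$ relation as $\sim$.

\begin{example}
Unlike the axioms $U_n$, the axioms $P_n(s,\di)$ are needed for strings $s$ of length greater than $1$. Let $L$ be the bimodal logic axiomatised by $S5$ for $\di$ and $\fn p\to\neg\fn\neg p$. In its frames, no set $R_\di(w)$ or $R_\fn(w)$ contains a $2$-forest for either diamond. But $\lambda$ disjoint clusters of size $\lambda$ give a $\lambda$-forest for $\di$, so by lemma~\ref{lem:sim}, some extension of $L$ is not resolved.
\end{example}

\section{Canonicity without elementary determination}\label{sec:elem}

A class of frames is \emph{elementary} if it is the class of models of a set of first-order sentences. We show that `totally canonical' in the conclusion of our results cannot be improved to `determined by an elementary class', even when the achronal width is $1$.

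\subsection{The logic $L_1$}

Let $\M=\{\di_0,\di_1,\bdi_0,\bdi_1\}$, with relations written $\leq_0,\leq_1,S_0,S_1$. For $i<2$ put $i'=1-i$. In this section, $\E\psi$ abbreviates $\di_0\psi\vee\di_1\psi$, and $\All\psi$ abbreviates $\neg\E\neg\psi$. Let $\Sigma$ consist of the following Sahlqvist formulas, for $i<2$:
\begin{gather*}
p\to\di_ip,\qquad\di_i\di_ip\to\di_ip,\qquad p\to\bo_i\di_{i'}p,\qquad\E\E p\to\E p,\qquad\bdi_ip\to\E p,\\
\bdi_i\di_ip\to\bdi_ip,\qquad q\wedge\bdi_ip\to\di_ip\vee\bdi_i(p\wedge\bdi_iq).
\end{gather*}
The first line says that a frame is a disjoint union of inner subframes, which we call \emph{components}, on each of which $\leq_0$ is a total preorder with converse $\leq_1$. The second line says that
\begin{align}
&xS_iy\mbox{ and }y\leq_iz\mbox{ imply }xS_iz,\label{e:up}\\
&zS_iy\mbox{ implies }z\leq_iy\mbox{ or }yS_iz.\label{e:nest}
\end{align}
In a component, all futures under $\leq_i$ and $S_i$ are upward closed for $\leq_i$, so they form a chain under inclusion. Hence the frames for $\Sigma$ validate the axioms $U_1$. By Sahlqvist completeness, these axioms follow from $\Sigma$.

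Write $p_0=p$ and $p_1=\neg p$, and define
\[
\eta_i=p_i\wedge\neg\bdi_ip_i\wedge\bdi_{i'}p_{i'},\qquad
\varphi=\bigwedge_{i<2}\big(\E p_i\wedge\All(p_i\leftrightarrow\di_i\eta_i)\big).
\]
If $C_i$ is the set of points of a component where $p_i$ is true, then $\varphi$ says that each $C_i$ is nonempty and downward closed for $\leq_i$, with $\eta_i$ true $\leq_i$-cofinally in it. Let $L_1$ be the logic axiomatised by $\Sigma\cup\{\neg\varphi\}$.

\begin{lemma}\label{lem:L1can}
$L_1$ is totally canonical.
\end{lemma}

\begin{proof}
Let $\B\in V_{L_1}$. Then $\B_+$ validates $\Sigma$. Suppose that $\varphi$ is true at $w\in\B_+$ under some valuation. The component $Y$ of $w$ is the union of two futures, so it is closed. Let $C_0,C_1\subseteq Y$ be as above.

First, some $C_i$ has a $\leq_i$-greatest point. For if $C_0$ has none, then it is the union of the relatively open sets $\{u\in Y:x\not\leq_0u\}$, for $x\in C_0$. So $C_1$ is compact. The nonempty closed sets $\{u\in C_1:x\leq_1u\}$, for $x\in C_1$, form a chain, and any point in their intersection is $\leq_1$-greatest in $C_1$.

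Let $y$ be $\leq_i$-greatest in $C_i$. We can take $y$ to satisfy $\eta_i$. The set $C_i$ is the $\leq_{i'}$-future of $y$, so it is closed. We claim that $C_{i'}=S_i(y)$. The inclusion $\supseteq$ holds because $y$ satisfies $\neg\bdi_ip_i$. For the other, let $x\in C_{i'}$, and take $z$ satisfying $\eta_{i'}$ with $z\leq_ix$. As $z$ satisfies $\bdi_ip_i$, we have $zS_iu$ for some $u\in C_i$, and so $zS_iy$ by \eqref{e:up}. Since $z\notin C_i$, we have $z\not\leq_iy$. Hence $yS_iz$ by \eqref{e:nest}, and $yS_ix$ by \eqref{e:up}.

So $C_0$ and $C_1$ are disjoint closed sets, and there is $b\in\B$ with $[b]\cap Y=C_0$. Then $\varphi$ is true at $w$ when $p$ is assigned $[b]$, contradicting $\B\in V_{L_1}$.
\end{proof}

\subsection{Frames of brackets}

Define words by $v_0=\bullet$ and $v_{n+1}=\langle\,v_nv_n\,\rangle$. Let $\F_n$ be the frame whose points are the positions in $v_n$, with $\leq_0$ their natural order $\leq$, and $\leq_1$ its converse. Let $m$ exchange matching brackets and fix the positions of $\bullet$, and put
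\[
xS_iy\iff m(x)\leq_iy.
\]
A \emph{block} is an interval $[a,m(a)]$ with $a\leq m(a)$.

\begin{lemma}\label{lem:Fn}
Each $\F_n$ validates $L_1$.
\end{lemma}

\begin{proof}
For $\Sigma$, only \eqref{e:nest} needs checking. If $m(z)\leq_iy$ and $z\not\leq_iy$, then $y$ is in the block with endpoints $m(z)$ and $z$. Blocks are closed under $m$, so $m(y)\leq_iz$.

Suppose that $\varphi$ is true under some valuation. The last point $y$ of the initial segment $C_0$ satisfies $\eta_0$, so $m(y)\notin C_0$, and $y$ is an opening bracket. Symmetrically, the next point, which is the first of $C_1$, is a closing bracket. But $\langle\,\rangle$ does not occur in $v_n$.
\end{proof}

\begin{theorem}\label{thm:nonelem}
The finitely axiomatised logic $L_1$ contains the axioms $U_1$ and is totally canonical, but it is not the logic of any elementary class of frames.
\end{theorem}

\begin{proof}
It remains to prove the last part. Suppose that $L_1$ is the logic of an elementary class $\cK$. We use frame formulas in the manner of Jankov and Fine. Take an atom $q_x$ for each $x\in\F_n$. Let $\chi_n$ be the conjunction of a formula saying that exactly one $q_x$ holds, the formulas $q_x\to\di q_y$ for $xR_\di y$, and the formulas $q_x\to\neg\di q_y$ for $\neg(xR_\di y)$, where $\di$ ranges over $\M$. Then $\All\chi_n$ is satisfiable in $\F_n$. By lemma~\ref{lem:Fn} its negation is not in $L_1$, so it is satisfiable in some $\G_n\in\cK$. The valuation defines a bounded morphism $h_n$ from a component of $\G_n$ to $\F_n$. It is onto, because $\F_n$ is generated by any of its points.

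Let $(\G,\F,m,h)$ be a countable elementary substructure of a nonprincipal ultraproduct of the two-sorted structures $(\G_n,\F_n,m,h_n)$, with $h_n$ regarded as a relation. Then $\G\in\cK$, and $h$ is a bounded morphism from a component of $\G$ onto $\F$. So $\F$ validates $L_1$.

By transfer from the $\F_n$, the frame $\F$ is an infinite linear order and is itself a block, $m$ is an involution, and $xS_iy$ iff $m(x)\leq_iy$. Also, for each $k\geq1$, a block with at least $2k+2$ points consists of its endpoints and two disjoint maximal proper subblocks, each with at least $k$ points. So every infinite block contains two disjoint infinite blocks.

Enumerate $\F$ as $x_0,x_1,\ldots$, and choose a decreasing sequence of infinite blocks $[a_k,m(a_k)]$, the $k$th omitting $x_k$. Their intersection is empty, so the sets
\[
C_0=\{x:x\leq a_k\mbox{ for some }k\},\qquad C_1=\{x:x\geq m(a_k)\mbox{ for some }k\}
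\]
partition $\F$. Assign $C_0$ to $p$. Then each $a_k$ satisfies $\eta_0$, and each $m(a_k)$ satisfies $\eta_1$. So $\varphi$ is true in $\F$, a contradiction.
\end{proof}

\section{Conclusion}

Finite private width makes canonicity in power $\omega$ sufficient for total canonicity. In the presence of a universal modality, it is the exact condition for this to remain true when a function and further axioms are added. We have not characterised the logics all of whose extensions \emph{in the same language} are resolved. For transitive logics, the next case to consider would count antichains of private successors instead of clusters.

\begin{problem}
Let $L$ extend $K4$. Suppose that for some $n$, no future in a canonical frame of $L$ contains $n$ points each having an $n$-element antichain of private successors. Must $L$ be resolved?
\end{problem}

The logic of \S\ref{sec:elem} has four diamonds, so it leaves the following unanswered.

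\begin{problem}
Is every totally canonical monomodal extension of $K4$ of finite achronal width determined by an elementary class of frames?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BRV}
P.~Blackburn, M.~de~Rijke, and Y.~Venema, \emph{Modal logic}, Cambridge University Press, 2001.

\bibitem{CK}
C.~C. Chang and H.~J. Keisler, \emph{Model theory}, 3rd ed., North-Holland, 1990.

\bibitem{Dow88}
A.~Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. \textbf{13} (1988), 17--72.

\bibitem{Fine75}
K.~Fine, \emph{Some connections between elementary and modal logic}, Proc.\ Third Scandinavian Logic Symposium (S.~Kanger, ed.), North-Holland, 1975, pp.~15--31.

\bibitem{Fine85}
K.~Fine, \emph{Logics containing K4. Part II}, J. Symbolic Logic \textbf{50} (1985), 619--651.

\bibitem{GH}
R.~Goldblatt and I.~Hodkinson, \emph{Canonicity in power and modal logics of finite achronal width}, Rev. Symbolic Logic \textbf{17} (2024), 705--735. Numbered references are to arXiv:2207.12596.

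\bibitem{GHV}
R.~Goldblatt, I.~Hodkinson, and Y.~Venema, \emph{Erd\H{o}s graphs resolve Fine's canonicity problem}, Bull. Symbolic Logic \textbf{10} (2004), 186--208.

\bibitem{Ned}
M.~Nedeljkovi\'c, \emph{Countable canonicity does not imply total canonicity}, arXiv:2612.20181, 2026.

\bibitem{Rib87}
N.~K. Ribarska, \emph{Internal characterization of fragmentable spaces}, Mathematika \textbf{34} (1987), 243--257.

\bibitem{Sur96}
T.~J. Surendonk, \emph{A non-standard injection between canonical frames}, Logic J. IGPL \textbf{4} (1996), 273--282.

\bibitem{Wol97}
F.~Wolter, \emph{The structure of lattices of subframe logics}, Ann. Pure Appl. Logic \textbf{86} (1997), 47--100.

\bibitem{Xu21}
M.~Xu, \emph{Transitive logics of finite width with respect to proper-successor-equivalence}, Studia Logica \textbf{109} (2021), 1177--1200.

\bibitem{Zak96}
M.~Zakharyaschev, \emph{Canonical formulas for K4. Part II: Cofinal subframe logics}, J. Symbolic Logic \textbf{61} (1996), 421--449.

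\end{thebibliography}

\end{document}
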